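\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\pmf}{\mathcal{PMF}}
\newcommand{\tqh}{\widetilde{QH}}
\newcommand{\MCG}{\mathit{MCG}}

\title{Counting annuli and the bounded cohomology\\
of subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bestvina--Fujiwara theorem: if a subgroup of a
mapping class group is not virtually abelian, then its quasi-homomorphisms,
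modulo homomorphisms and bounded functions, form an infinite dimensional space.
Our quasi-homomorphisms count nested oriented annuli in Thurston's sphere. The
proof uses only classical surface theory, and needs neither the curve complex
nor any coarse geometry.
\end{abstract}

\section{Introduction}

A real valued function $h$ on a group $G$ is a \emph{quasi-homomorphism} if its
\emph{defect}
$$\Delta(h)=\sup_{g,g'\in G}|h(gg')-h(g)-h(g')|$$
is finite. Write $\tqh(G)$ for the space of quasi-homomorphisms modulo the sums
of a homomorphism and a bounded function. It is isomorphic to the kernel of the
comparison map $H^2_b(G;\R)\to H^2(G;\R)$.

Brooks \cite{brooks} showed that $\tqh(G)$ is infinite dimensional for a
nonabelian free group by counting subwords. The method was carried over to
groups acting on hyperbolic spaces in \cite{ef,fujiwara}. Bestvina and Fujiwara
\cite[Theorem 12]{bf} then proved that $\dim\tqh(G)=\infty$ for every subgroup
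$G$ of a mapping class group that is not virtually abelian. The purpose of this
note is to give a simpler proof of their result, which is Theorem \ref{main}
below.

The proofs known to us have three stages. First one finds an action on a
hyperbolic space with a weak properness property. This is done in \cite{mm,bf},
and there are shorter treatments in \cite{ps} (for closed surfaces) and
\cite[Section 3]{feighn}. Next one builds quasi-homomorphisms from the geometry
of that space, by counting along quasi-geodesics \cite{fujiwara,bf}, by working
on its boundary \cite{ham}, or by passing to a quasi-tree \cite{bbf} or to a
hyperbolically embedded subgroup \cite{dgo,ho}. Finally, if $G$ is reducible,
one has an action of a finite index subgroup only, and must prevent
cancellation in a sum over cosets \cite[Theorem 8]{bf}, \cite{hm}.

Here no hyperbolic space is used. The quasi-homomorphisms are defined directly
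on the space of projective measured foliations, and a set-theoretic argument
bounds their defect by 9 (Proposition \ref{qh}). A single explicit word shows
that they are nontrivial and that the sum over cosets does not cancel
(Proposition \ref{oneway}). We do not need to know that this word is
pseudo-Anosov, or that it lies in a Schottky group. The outside input consists
of standard facts about surfaces and the classification of subgroups of mapping
class groups. These are also used in \cite{bf}, and are stated in Sections
\ref{sphere} and \ref{mcg}.

The closest earlier work is that of Bestvina and Feighn \cite[Section
3]{feighn}. They apply Bowditch's annulus systems \cite{bowditch} to Thurston's
sphere in order to construct a hyperbolic graph, and Section \ref{sphere} is
largely an adaptation of their arguments. Their annulus systems, like
Bowditch's, are closed under reversal. We drop this requirement and compare the
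counts in the two directions, as Brooks does for words and
Fern\'os--Forester--Tao \cite{fft} do for half-spaces in cube complexes. The use
of words with widely separated exponents and of a sum over cosets comes from
\cite{bf}. What appears to be new is Theorem \ref{criterion}, with the two
propositions that prove it.

We begin with the terminology, most of which is taken from \cite{bowditch}. Let
a group $M$ act on a set $X$.

\begin{definition*}
An \emph{annulus} is an ordered pair $A=(A^-,A^+)$ of disjoint subsets of $X$.
We write $B\subset A$ if $B^-\subset A^-$ and $B^+\subset A^+$, and we write
$$A<B\quad\text{if}\quad A^+\cup B^-=X.$$
Annuli $A$ and $B$ \emph{cross} if each of $A^-,A^+$ meets each of $B^-,B^+$.
\end{definition*}

If $A<B$ then $A^-\subset B^-$ and $B^+\subset A^+$, so $<$ is transitive. In
particular, if $f\in M$ and $A<fA$, then for all $m\geq1$ we have
$f^{-m}A<A<f^mA$, and hence
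\begin{equation}\label{push}
f^{-m}A^-\subset A^-,\quad f^mA^+\subset A^+,\quad
X\setminus A^-\subset f^{-m}A^+,\quad X\setminus A^+\subset f^mA^-.
\end{equation}

\begin{definition*}
For $K,L\subset X$, a \emph{chain from $K$ to $L$} is a sequence of annuli
$C_1<\dots<C_n$ with $K\subset C_1^-$ and $L\subset C_n^+$. Given an
$M$--invariant set $\A$ of annuli, $(K|L)_\A\in\{0,1,\dots,\infty\}$ is the
supremum of the lengths $n$ of such chains in $\A$, and is 0 if there are none.
\end{definition*}

We omit braces and commas, as in $(x|yz)$, and we write $(K|L)_A$ when $\A$ is
the set of translates of $A$. The count is $M$--invariant, but it need not be
symmetric in $K$ and $L$. It is \emph{monotone}: if each member of $\B$ is
contained in a member of $\A$, then $(K|L)_\B\leq(K|L)_\A$. For $x,y,z\in X$ we
have (compare \cite[Lemma 6.1]{bowditch})
\begin{equation}\label{triangle}
(x|y)\leq(x|yz)+(xz|y)+1\leq(x|z)+(z|y)+1.
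\end{equation}
Indeed, in a chain $C_1<\dots<C_n$ from $x$ to $y$, the annuli with $z\in C_i^+$
form an initial segment $C_1,\dots,C_m$, possibly empty, and then $z\in C_i^-$
for all $i\geq m+2$.

\begin{thm}\label{criterion}
Let $M$ act on $X$, let $A_0\supset A_1\supset\cdots$ be annuli, and let
$o\in X\setminus(A_0^-\cup A_0^+)$. Let $N$ be a normal subgroup of finite index
in a group $G$, and let $\pi\colon N\to M$ be a homomorphism. Suppose that
\begin{itemize}
\item[\rm(H1)] no two translates of $A_0$ cross,
\item[\rm(H2)] $(fo|o)_{A_0}<\infty$ for every $f\in M$,
\item[\rm(H3)] for every $f\in M$ there is $n$ such that
$\sup_{m\in\Z}(f^mo|o)_{A_n}<\infty$, and
\item[\rm(H4)] for every $n$ there is $f_n\in[N,N]$ such that
$A_n<\pi(f_n)A_n$.
\end{itemize}
Then $\dim\tqh(G)=\infty$.
\end{thm}

By monotonicity, (H3) holds for all large $n$, and the hypotheses are inherited
by every subsequence of $(A_n)$. The main step is to find annuli that a group
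element passes through in one direction only.

\begin{prop}\label{oneway}
In the setting of Theorem \ref{criterion}, let $\pi_1,\dots,\pi_k\colon N\to M$
be any homomorphisms and let $r\geq1$. There are $g\in[N,N]$ and annuli
$B_1,\dots,B_r\subset A_0$ such that the set $\B$ of all their translates
satisfies
\begin{itemize}
\item $(o|\pi(g)o)_\B\geq r$, and
\item $(\pi_j(g)o|o)_\B=0$ for $j=1,\dots,k$.
\end{itemize}
\end{prop}

\begin{proof}
Elements of $N$ act on $X$ through $\pi$ unless some $\pi_j$ is written. For
$w\in N$ put
\begin{equation}\label{D}
D_s(w)=1+\max_j\,(\pi_j(w)o|o)_{A_s}.
\end{equation}
This is finite by (H2), and $D_s(ww')\leq D_s(w)+D_s(w')$ by \eqref{triangle}.
By (H3), $D_s$ is bounded on any given cyclic subgroup once $s$ is large. Fix
elements $f_s$ as in (H4). After passing to a subsequence of the pairs
$(A_s,f_s)$, we may assume that $D_s$ is bounded on $\langle f_i\rangle$
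whenever $i<s$. By subadditivity, $D_s$ is then bounded on the set
$\langle f_0\rangle\langle f_1\rangle\cdots\langle f_{s-1}\rangle$.

Choose positive integers $n_r,n_{r-1},\dots,n_0$, in this order, so that with
$u_s=f_s^{2n_s+1}$ we have
\begin{equation}\label{exponents}
n_s\geq D_s(u_{s+1}\cdots u_r)\qquad\text{and}\qquad
n_s\geq D_s(w)\ \text{ for all }
w\in\langle f_0\rangle\cdots\langle f_{s-1}\rangle.
\end{equation}
Set $g=u_0u_1\cdots u_r$, and for $s=1,\dots,r$ set
$$w_s=u_0\cdots u_{s-1},\qquad
B_s=\bigl(f_{s-1}^{-n_{s-1}}A_{s-1}^-,\ f_s^{n_s}A_s^+\bigr).$$
By \eqref{push}, $B_s$ is an annulus contained in $A_0$. It plays the role of
the subword $f_{s-1}^{n_{s-1}}f_s^{n_s}$ of $g$.

\medskip\noindent
\textbf{Claim 1}\quad $w_1B_1<\dots<w_rB_r$ is a chain from $o$ to $go$.

For $s<r$ we have
$B_s^+\cup u_sB_{s+1}^-=f_s^{n_s}(A_s^+\cup f_sA_s^-)=X$, and so
$w_sB_s<w_{s+1}B_{s+1}$. Since $o$ lies in neither $A_0^+$ nor $A_r^-$,
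\eqref{push} gives
$$o\in f_0^{n_0+1}A_0^-=w_1B_1^-\qquad\text{and}\qquad
go\in gf_r^{-n_r-1}A_r^+=w_rB_r^+.$$

\medskip\noindent
\textbf{Claim 2}\quad There are no $\gamma\in M$, $s$ and $j$ with
$\pi_j(g)o\in\gamma B_s^-$ and $o\in\gamma B_s^+$.

Suppose there are, and put $z=\pi_j(w_s)o$. The sets $\gamma A_{s-1}^-$ and
$\gamma A_s^+$ are disjoint, so one of them misses $z$. If
$z\notin\gamma A_{s-1}^-$, then by \eqref{push}
$$\gamma f_{s-1}^{-n_{s-1}}A_{s-1}<\dots<\gamma f_{s-1}^{-1}A_{s-1}$$
is a chain from $\pi_j(g)o$ to $z$. Translating it by $\pi_j(w_s)^{-1}$ shows
that $n_{s-1}<D_{s-1}(u_s\cdots u_r)$. If $z\notin\gamma A_s^+$, then
$$\gamma f_sA_s<\dots<\gamma f_s^{n_s}A_s$$
is a chain from $z$ to $o$, so that $n_s<D_s(w_s)$. Both conclusions contradict
\eqref{exponents}.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

When annuli do not cross, the first inequality in \eqref{triangle} is nearly an
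equality. This is an oriented form of the approximate additivity of crossratios
in \cite[Section 6]{bowditch}.

\begin{lemma}\label{tripod}
Let $\B$ be an invariant set of annuli, no two of which cross. Then the
associated count satisfies $(x|y)\geq(x|yz)+(xz|y)-2$ for all $x,y,z\in X$.
\end{lemma}

\begin{proof}
Take chains $B_1<\dots<B_m$ from $x$ to $\{y,z\}$ and $C_1<\dots<C_n$ from
$\{x,z\}$ to $y$ in $\B$. We show that $(x|y)\geq m+n-2$. Both chains go from
$x$ to $y$, so we may assume $m,n\geq2$. We have
$$x\in B_m^-\cap C_1^-,\qquad y\in B_m^+\cap C_1^+,\qquad
z\in B_m^+\cap C_1^-.$$
As $B_m$ and $C_1$ do not cross, $B_m^-\cap C_1^+$ is empty. This set contains
the complement of $B_{m-1}^+\cup C_2^-$. Therefore
$B_1<\dots<B_{m-1}<C_2<\dots<C_n$ is a chain from $x$ to $y$.
\end{proof}

\begin{prop}\label{qh}
Let $\B$ be as in Lemma \ref{tripod}, and suppose that $(fo|o)_\B<\infty$ for
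all $f\in M$. Then
$$h_\B(f)=(o|fo)_\B-(fo|o)_\B$$
is a quasi-homomorphism on $M$ of defect at most $9$.
\end{prop}

\begin{proof}
Let $x=o$, $y=fo$ and $z=ff'o$. By invariance,
$$h_\B(f)+h_\B(f')-h_\B(ff')=
\bigl[(x|y)+(y|z)+(z|x)\bigr]-\bigl[(y|x)+(z|y)+(x|z)\bigr].$$
By \eqref{triangle} and Lemma \ref{tripod}, each bracket lies between $T-6$ and
$T+3$, where
\[T=(x|yz)+(y|zx)+(z|xy)+(yz|x)+(zx|y)+(xy|z).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $t_1=1,t_2,\dots,t_k$ represent the cosets of $N$ in $G$. For $g\in G$ write
$t_jg=\nu_j(g)t_{j\cdot g}$ with $\nu_j(g)\in N$. Then $j\mapsto j\cdot g$ is a
permutation, and $\nu_j(gg')=\nu_j(g)\nu_{j\cdot g}(g')$. Thus for any $\B$ as
in Proposition \ref{qh} the function
$$H_\B(g)=\sum_{j=1}^k h_\B\bigl(\pi(\nu_j(g))\bigr)$$
is a quasi-homomorphism on $G$ of defect at most $9k$. Its restriction to $N$ is
$\sum_jh_\B\circ\pi_j$, where $\pi_j(w)=\pi(t_jwt_j^{-1})$. Note that
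$\pi_1=\pi$. Define $D_n$ by \eqref{D}, using these $\pi_j$.

We construct quasi-homomorphisms $H_1,H_2,\dots$ on $G$ and elements
$g_1,g_2,\dots$ of $[N,N]$ such that $H_l$ is unbounded on $\langle g_l\rangle$
and bounded on $\langle g_i\rangle$ for $i<l$. Given $g_1,\dots,g_{l-1}$, use
(H3) to find $n$ such that $D_n$ is bounded on each $\langle g_i\rangle$, $i<l$.
Apply Proposition \ref{oneway} to the sequence $A_n\supset A_{n+1}\supset\cdots$
with $r=9k+1$. This gives an element $g_l$ and an invariant set $\B$, each
member of which is contained in a translate of $A_n$. By (H1) and (H2),
Proposition \ref{qh} applies to $\B$, and we put $H_l=H_\B$. Then
$H_l(g_l)\geq9k+1$, so
$$H_l(g_l^m)\geq m(9k+1)-9k(m-1)\geq m\qquad\text{for }m\geq1.$$
Monotonicity gives $|H_l(w)|\leq k\max\{D_n(w),D_n(w^{-1})\}$ for $w\in N$, so
$H_l$ is bounded on $\langle g_i\rangle$ for $i<l$.

Consider a nontrivial linear combination $\sum c_lH_l$, and let $i$ be the least
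index with $c_i\neq0$. The combination is unbounded on $\langle g_i\rangle$,
where every homomorphism $G\to\R$ vanishes. Hence it is nonzero in $\tqh(G)$.
\end{proof}

\begin{remark*}
We also recover the embedding of $\ell^1$ in $\tqh(G)$ noted in \cite{bf}. By
(H2) and monotonicity, $\sup_l|H_l(g)|<\infty$ for each $g\in G$. So for
$(c_l)\in\ell^1$ the series $\sum c_lH_l$ converges pointwise, and its sum has
defect at most $9k\sum|c_l|$. A quasi-homomorphism that is bounded on a subgroup
is bounded there by its defect, so the last paragraph of the proof applies to
these sums too.
\end{remark*}

\section{Annuli in Thurston's sphere}\label{sphere}

Let $\Sigma$ be a closed connected orientable surface with finitely many
punctures. Assume that $\chi(\Sigma)<0$ and that $\Sigma$ is not the thrice
punctured sphere. Let $M=\MCG(\Sigma)$. A \emph{curve} is an isotopy class of
essential nonperipheral simple closed curves. Let $\mf$ be the space of nonzero
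measured foliations, which contains the curves, and let $X=\pmf$ be its
projectivization. We use the same letter for a foliation and for its class in
$X$. We need the following classical facts \cite{flp,ivanov,mp,fm}.

\begin{itemize}
\item $X$ is compact and metrizable, and $M$ acts on it by homeomorphisms.
Intersection number extends to a continuous, symmetric, $M$--invariant function
$I\colon\mf\times\mf\to[0,\infty)$. It is homogeneous of degree one in each
variable, and $I(x,x)=0$.

\item Fix a finite set $\C$ of curves that fills $\Sigma$, and put
$|x|=\sum_{c\in\C}I(x,c)$. Then $|x|>0$ on $\mf$, so $|x|\geq1$ for curves. For
each $R$, only finitely many curves have $|x|\leq R$. Only finitely many
elements of $M$ fix every curve in $\C$.

\item Every $f\in M$ has a positive power that fixes a curve, or else is
pseudo-Anosov. In the second case there are projectively distinct
$\Lambda_f^\pm\in\mf$ and $\lambda>1$ with
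$f\Lambda_f^\pm=\lambda^{\pm1}\Lambda_f^\pm$. We have $I(\Lambda_f^\pm,x)=0$
only if $x=\Lambda_f^\pm$ in $X$. As $m\to\infty$, the maps $f^{\pm m}$ converge
to $\Lambda_f^\pm$ uniformly on compact subsets of
$X\setminus\{\Lambda_f^\mp\}$.
\end{itemize}

Pseudo-Anosov elements $a,b$ are \emph{independent} if
$\Lambda_a^\pm,\Lambda_b^\pm$ are four distinct points of $X$. A pair
$x,y\in\mf$ \emph{fills} if $I(x,z)+I(y,z)>0$ for all $z\in\mf$. By the third
fact, two distinct points of $X$ fill if one of them is some $\Lambda_f^\pm$.

\begin{lemma}\label{proper}
If $x,y$ fill and $R>0$, then $|\gamma x|+|\gamma y|\leq R$ for only finitely
many $\gamma\in M$.
\end{lemma}

\begin{proof}
Since $X$ is compact, there is $\epsilon>0$ with $I(x,z)+I(y,z)\geq\epsilon|z|$
for all $z$. Hence
$$|\gamma x|+|\gamma y|
=\sum_{c\in\C}\bigl(I(x,\gamma^{-1}c)+I(y,\gamma^{-1}c)\bigr)
\geq\epsilon\sum_{c\in\C}|\gamma^{-1}c|.$$
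A bound on the left side leaves finitely many choices for the curves
$\gamma^{-1}c$, and so for $\gamma$.
\end{proof}

The normalized pairing $\bar I(x,y)=I(x,y)/(|x||y|)$ is a continuous function on
$X\times X$.

\begin{definition*}
An annulus $A$ in $X$ is \emph{small} if there is $\delta>0$ such that
$$\bar I(u,u')<\delta,\qquad\bar I(v,v')<\delta,\qquad
\bar I(u,z)+\bar I(v,z)>\delta$$
for all $u,u'\in A^-$, $v,v'\in A^+$ and $z\in X$.
\end{definition*}

If $p,q$ fill, then $\bar I(p,\cdot)+\bar I(q,\cdot)$ has a positive minimum
$2\delta$ on $X$, while $\bar I(p,p)=\bar I(q,q)=0$. By uniform continuity, all
sufficiently small neighborhoods of $p$ and $q$ then form a small annulus.

Parts (1)--(3) of the next lemma, and their proofs, are those of \cite[Section
3.1]{feighn}. A version of (4) is obtained in \cite[Section 3.3]{feighn} from
the geometry of Teichm\"uller space.

\begin{lemma}\label{small}
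Let $A$ be a small annulus, let $c,c'$ be curves, and let $f$ be pseudo-Anosov.
Then
\begin{itemize}
\item[\rm(1)] no two translates of $A$ cross,
\item[\rm(2)] only finitely many $\gamma\in M$ have $\gamma c\in A^-$ and
$\gamma c'\in A^+$,
\item[\rm(3)] only finitely many $\gamma\in M$ take $c$ into one of the sets
$A^\pm$ and both $\Lambda_f^-$ and $\Lambda_f^+$ into the other,
\item[\rm(4)] the orbit of $(\Lambda_f^-,\Lambda_f^+)$ in $X\times X$ meets
$A^-\times A^+$ in a finite set.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $z=v$ in the definition shows that $\bar I>\delta$ on $A^-\times A^+$.

(1) If $x,x'\in A^-$ and $y,y'\in A^+$, then
$$I(x,x')I(y,y')<\delta^2|x||x'||y||y'|<I(x,y)I(x',y').$$
The outer inequality is $M$--invariant, so it holds for every translate of $A$.
If two translates $B$ and $C$ cross, pick $x\in B^-\cap C^-$,
$x'\in B^-\cap C^+$, $y\in B^+\cap C^-$ and $y'\in B^+\cap C^+$. Then $B$ gives
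this inequality and $C$ gives the opposite one, which is absurd.

For the remaining parts, note that if $\gamma$ takes $x$ into one of $A^\pm$ and
$y$ into the other, then $x,y$ fill and
\begin{equation}\label{product}
|\gamma x|\,|\gamma y|\leq I(x,y)/\delta.
\end{equation}

(2) Both $|\gamma c|$ and $|\gamma c'|$ are at least 1, so \eqref{product}
bounds both. Apply Lemma \ref{proper}.

(3) Since $|\gamma c|\geq1$, \eqref{product} bounds $|\gamma\Lambda_f^-|$ and
$|\gamma\Lambda_f^+|$. Apply Lemma \ref{proper} to $\Lambda_f^-,\Lambda_f^+$.

(4) Suppose $\gamma(\Lambda_f^-,\Lambda_f^+)\in A^-\times A^+$. Replacing
$\gamma$ by $\gamma f^m$ does not change this point, and multiplies the ratio
$|\gamma\Lambda_f^+|/|\gamma\Lambda_f^-|$ by $\lambda^{2m}$. So we may assume
that the ratio lies in $[\lambda^{-1},\lambda]$. Then \eqref{product} bounds
both $|\gamma\Lambda_f^\pm|$, and Lemma \ref{proper} applies again.
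\end{proof}

\begin{prop}\label{virtual}
Let $N$ be a normal subgroup of finite index in a group $G$. If the image of a
homomorphism $\pi\colon N\to\MCG(\Sigma)$ contains independent pseudo-Anosov
elements $a$ and $b$, then $\dim\tqh(G)=\infty$.
\end{prop}

\begin{proof}
Put $p=\Lambda_b^+$ and $q=\Lambda_a^+$, and let $o\in X\setminus\{p,q\}$ be a
curve. Choose small annuli $A_0\supset A_1\supset\cdots$ with
$o\notin A_0^-\cup A_0^+$, such that the sets $A_n^-$ and $A_n^+$ form bases of
open neighborhoods of $p$ and of $q$ respectively. We check the hypotheses of
Theorem \ref{criterion}.

(H1) This is Lemma \ref{small}(1).

(H2) Since $A_n^-\cup A_n^+\neq X$, the terms of a chain of translates of $A_n$
are distinct. So Lemma \ref{small}(2) and (3) show that, for curves $c,c'$ and
pseudo-Anosov $f$,
\begin{equation}\label{finite}
(c|c')_{A_n},\quad(c|\Lambda_f^-\Lambda_f^+)_{A_n}\quad\text{and}\quad
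(\Lambda_f^-\Lambda_f^+|c)_{A_n}\quad\text{are finite.}
\end{equation}

(H3) For $f\in M$, $z\in X$ and any $n$, \eqref{triangle} and invariance give
$$(f^mo|o)_{A_n}\leq(o|z)_{A_n}+(f^mz|o)_{A_n}+1.$$
If a positive power of $f$ fixes a curve $z$, the right side is bounded in $m$
by \eqref{finite}. If $f$ is pseudo-Anosov, take $z=\Lambda_f^+$. It then
suffices to find $n$ for which $(o|\Lambda_f^+)_{A_n}$ and
$(\Lambda_f^+|o)_{A_n}$ are finite.

The orbit of $(\Lambda_f^-,\Lambda_f^+)$ does not contain $(p,q)$. Otherwise it
would contain the points $(a^{-m}p,q)$, which converge to
$(\Lambda_a^-,\Lambda_a^+)$ and are different from it. This contradicts Lemma
\ref{small}(4) for a small annulus formed by neighborhoods of $\Lambda_a^-$ and
$\Lambda_a^+$. By Lemma \ref{small}(4) for $A_0$, it follows that the orbit
misses $A_n^-\times A_n^+$ for large $n$. The same is true for $f^{-1}$. Thus
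for large $n$
$$(\Lambda_f^-|\Lambda_f^+)_{A_n}=(\Lambda_f^+|\Lambda_f^-)_{A_n}=0.$$
The first inequality in \eqref{triangle}, with $\Lambda_f^-$ as the third point,
now gives
$$(o|\Lambda_f^+)_{A_n}\leq(o|\Lambda_f^-\Lambda_f^+)_{A_n}+1
\qquad\text{and}\qquad
(\Lambda_f^+|o)_{A_n}\leq(\Lambda_f^-\Lambda_f^+|o)_{A_n}+1,$$
and these are finite by \eqref{finite}.

(H4) The compact set $K=X\setminus A_n^-$ misses $\Lambda_b^+$. Since $a$ and
$b$ are independent, we see in turn that as $m\to\infty$ the sets
$$b^{-m}K,\qquad a^{-m}b^{-m}K,\qquad b^ma^{-m}b^{-m}K,\qquad
a^mb^ma^{-m}b^{-m}K$$
converge to $\Lambda_b^-$, $\Lambda_a^-$, $\Lambda_b^+$ and $\Lambda_a^+$. So
for large $m$ the element $f=a^mb^ma^{-m}b^{-m}$ of $\pi([N,N])$ takes $K$ into
$A_n^+$. This says that $A_n<fA_n$.
\end{proof}

\section{Mapping class groups}\label{mcg}

Now let $S$ be a compact connected orientable surface of any genus, with any
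finite number of punctures. Boundary components are treated as punctures (see
the final remark for the other convention). A \emph{curve system} is a set of
distinct, pairwise disjoint curves. As in \cite{bf}, we reduce to a subsurface
by means of the classification of subgroups.

\begin{thm}[{\cite[Theorem 4.6]{mp}; see also \cite{ivanov}}]\label{classify}
Let $\Sigma$ be a connected orientable surface of finite type with
$\chi(\Sigma)<0$. A subgroup of $\MCG(\Sigma)$ is virtually cyclic (possibly
finite), or preserves a nonempty curve system, or contains two independent
pseudo-Anosov elements.\qed
\end{thm}

For the thrice punctured sphere the group is finite. For the once punctured
torus and the four times punctured sphere, the statement is the usual
classification of subgroups of $PSL_2(\Z)$.

\begin{thm}[Bestvina--Fujiwara]\label{main}
If a subgroup $G$ of $\MCG(S)$ is not virtually abelian, then $\tqh(G)$ has
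infinite dimension.
\end{thm}

\begin{proof}
A sphere with at most two punctures has finite mapping class group, and the
torus has the same mapping class group as the once punctured torus. So we may
assume $\chi(S)<0$.

Among the curve systems with finite $G$--orbit, including the empty one, choose
$\sigma$ with the largest number of curves. Let $P<\MCG(S)$ consist of the
elements that fix every puncture, every curve of $\sigma$, and both sides of
each of these curves. Then $G\cap P$ has finite index in $G$, so it contains a
normal subgroup $N$ of $G$ of finite index. Regard each component $\Sigma$ of
$S\setminus\sigma$ as a punctured surface. Restriction gives homomorphisms
$\pi_\Sigma\colon P\to\MCG(\Sigma)$, whose common kernel is generated by the
Dehn twists about the curves of $\sigma$ \cite[Proposition 3.20]{fm}.

Suppose that every $\pi_\Sigma(N)$ is virtually cyclic. Choose $N'<N$ of finite
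index such that every $\pi_\Sigma(N')$ is cyclic. A generator of
$\pi_\Sigma(N')$ fixes the punctures of $\Sigma$, so it is the restriction of
some $\phi_\Sigma\in P$ supported in $\Sigma$. Then $N'$ lies in the group
generated by the $\phi_\Sigma$ and the twists about $\sigma$. These generators
commute, so $G$ is virtually abelian, contrary to assumption.

Thus some $\pi_\Sigma(N)$ is not virtually cyclic. In particular, this $\Sigma$
is not the thrice punctured sphere. Moreover $\pi_\Sigma(N)$ preserves no
nonempty curve system in $\Sigma$, since adding one to $\sigma$ would give a
larger system with finite $G$--orbit. By Theorem \ref{classify},
$\pi_\Sigma(N)$ contains two independent pseudo-Anosov elements, and Proposition
\ref{virtual} completes the proof.
\end{proof}

\begin{remark*}
The same proof applies if $G$ contains orientation reversing classes, because
$G\cap P$ still has finite index in $G$. The theorem also holds if mapping
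classes are required to fix $\partial S$ pointwise. Indeed, gluing a twice
punctured disk to each boundary component embeds that group in the mapping class
group of a punctured surface \cite[Theorem 3.18]{fm}.
\end{remark*}

\end{document}
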